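# Measure-many quantum automata: the exact language class and its undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which languages are recognized with bounded error by the one-way quantum automata of Kondacs and Watrous? We show that they are exactly the linear threshold combinations of languages $K$ and $CA^*$, where $K$ is a block-group language and $C$ is a block-group prefix code. Nayak's automata, bistochastic quantum automata and classical decide-and-halt probabilistic reversible automata recognize the same class. We then prove that it is undecidable whether a regular language belongs to this class. For languages in the class, neither the number of states needed nor the inverse error margin is bounded by a computable function of the size of a DFA.

## 1. Introduction

A *decide-and-halt* automaton reads $\#w\$$ once, from left to right. Its finitely many states are non-halting, accepting or rejecting. After each symbol it observes which kind of state it is in, and it stops in the last two cases. It recognizes $L$ with *margin* $\delta>0$ if it answers correctly with probability at least $\frac12+\delta$ on every word. We consider four models, which differ in the transitions allowed.

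| Model | Transitions |
|---|---|
| Kondacs–Watrous automata (KWQFA) [12] | unitaries |
| Nayak automata [14] | unitaries and projective measurements |
| Probabilistic reversible automata (DH-PRA) [10] | doubly stochastic matrices |
| Bistochastic automata [11] | unital quantum channels |

The second model contains the first, and the last contains all the others [11, §5]. Amplitudes are arbitrary complex numbers. Write $\mathsf{RMM}$ for the class of languages recognized by KWQFA with some positive margin.

### Previous results

Kondacs and Watrous showed in 1997 that $\mathsf{RMM}$ is a proper subclass of the regular languages [12]. Ambainis and Freivalds characterized recognition with success probability above $7/9$ [3]. Brodsky and Pippenger found a necessary condition on the minimal DFA [9]. Ambainis, Ķikusts and Valdats found further "forbidden constructions", proved non-closure under union, and settled the case of DFAs without "two cycles in a row" [4]. Mercer extended several of these obstructions to Nayak automata [13].

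In algebraic terms, $\mathsf{RMM}$ lies strictly between the language varieties of $\mathbf{EJ}$ (block groups) and $\mathbf{ER}$ [2, 11]. Golovkins, Kravtsev and Kravcevs [11] characterized its $\mathcal R$-trivial idempotent members by finite systems of linear inequalities. They showed that the four models agree on those languages and left their equivalence in general open. The characterization and the decidability of $\mathsf{RMM}$ have also remained open; see [7] and [8, §6]. For state complexity, the strongest lower bounds we know for converting a DFA into a KWQFA are exponential [5, 14].

### New results

*Subword* means subsequence. A language is *piecewise testable* if it is a Boolean combination of conditions "$s$ is a subword". By Higman's lemma, every subword-closed language is piecewise testable.

A *permutation automaton* is a finite graph with an initial vertex in which each letter permutes the vertices. A word $w$ traces a path from the initial vertex, which we regard as a word $\operatorname{path}(w)$ over the edge set. A *block-group language* is a Boolean combination, for some permutation automaton, of conditions

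- $\operatorname{path}(w)$ ends at the vertex $v$;
- the edge sequence $s$ is a subword of $\operatorname{path}(w)$.

These are the languages of the variety $\mathbf J*\mathbf G=\mathbf{EJ}$ [16], though we use only the definition just given. A *prefix code* is a set of nonempty words none of which is a proper prefix of another. We write $[\,\cdot\,]$ for the indicator of a condition.

**Theorem A.** For $L\subseteq A^*$ the following are equivalent.

1. A KWQFA recognizes $L$ with positive margin.
2. A Nayak automaton does.
3. A DH-PRA does.
4. A bistochastic automaton does.
5. There are finitely many block-group languages $K_i$, block-group prefix codes $C_j$ and integers $\alpha_i,\beta_j$ such that
$$w\in L\iff \sum_i\alpha_i[w\in K_i]+\sum_j\beta_j[w\in C_jA^*]>0 .$$

**Theorem B.** Deciding whether the language of a given DFA belongs to $\mathsf{RMM}$ is $\Sigma^0_1$-complete, hence undecidable. This holds already for star-free languages, and also for languages over a two-letter alphabet.

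**Theorem C.** For every computable $F:\mathbb N\to\mathbb N_{>0}$ there are $n$ and a binary language in $\mathsf{RMM}$ with an $n$-state DFA such that every automaton recognizing it, in any of the four models, has more than $F(n)$ states and margin less than $1/F(n)$.

By Theorem B, non-membership in $\mathsf{RMM}$ is not recursively enumerable. So no effectively enumerable family of effectively checkable forbidden constructions can characterize the class.

Let $\mathcal F$ be the real linear span of all indicators of the two kinds in condition 5. It contains the constants, and each of its elements takes finitely many values. Thus condition 5 is equivalent to:

$$\text{some }f\in\mathcal F\text{ is positive on }L\text{ and negative outside }L.\tag{$*$}$$

Section 3 constructs automata from $(*)$. Sections 4 and 5 derive $(*)$ from a bistochastic automaton. Sections 6 and 7 prove Theorems B and C.

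## 2. Machines and averaging

Operators act on the right. Given a bistochastic automaton, let $H$ be the real Hilbert space of Hermitian matrices on its non-halting states, with the Hilbert–Schmidt norm. Let $\rho T_a$ be the unnormalized non-halting state after reading $a$ from $\rho$, and let $c_a(\rho)$ be the probability of accepting in that step. These maps are linear, and for $\rho\ge0$,

$$\rho T_a\ge0,\qquad 0\le c_a(\rho)\le\operatorname{tr}\rho-\operatorname{tr}(\rho T_a),\qquad 0\le c_\$(\rho)\le\operatorname{tr}\rho. \tag{1}$$

Each $T_a$ is a contraction of $H$. Indeed it is completely positive, subunital and trace-nonincreasing, so the Kadison–Schwarz inequality gives
$$\operatorname{tr}\big((XT_a)^2\big)\le\operatorname{tr}\big((X^2)T_a\big)\le\operatorname{tr}X^2.$$

A *configuration* is a pair $(\rho,t)$ with $\rho\ge0$, $t\ge0$ and $t+\operatorname{tr}\rho\le1$. Here $t$ is the acceptance probability accumulated so far. Put
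$$(\rho,t)\widehat T_a=(\rho T_a,\ t+c_a(\rho)),\qquad \operatorname{val}(\rho,t)=t+c_\$(\rho),$$
and extend $T,\widehat T$ to words. If $\kappa_0=(\rho_0,t_0)$ is the configuration after $\#$, then $w$ is accepted with probability $\operatorname{val}(\kappa_0\widehat T_w)$. The linear maps $\widehat T_w$ preserve the compact set of configurations, which spans $H\oplus\mathbb R$, so they are uniformly bounded.

A *machine* is any system of contractions and functionals satisfying (1), with an initial configuration. Our lower bounds apply to all machines. Substituting words for letters turns a machine into a machine on the same space $H$. By (1),

$$\text{if }\rho\ge 0\text{ and }\rho T_w=\rho,\text{ then no acceptance occurs while reading }w\text{ from }\rho.\tag{2}$$

The next lemma is a form of the mean ergodic theorem. It plays the role of the ergodic decompositions in [3, 4] and the idempotent limits in [11].

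**Lemma 1.** Let $C$ be a finite strongly connected graph whose edges are labelled by words. Let $\mathcal H^{g,h}$ be the closed convex hull of the operators $T_p$ for paths $p:g\to h$. There are $\Pi_C^{g,h}\in\mathcal H^{g,h}$ such that, for all vertices $f,g,h,k$ and all $X\in\mathcal H^{g,h}$,
$$\Pi_C^{f,g}X=\Pi_C^{f,h},\qquad X\,\Pi_C^{h,k}=\Pi_C^{g,k}.$$

*Proof.* Let $S$ be a convex combination of all loop operators at $g$, with all weights positive. By strict convexity of the norm, the fixed vectors of $S$ are the common fixed vectors of these loop operators. The Cesàro means of the powers of $S$ converge to the orthogonal projection $\Pi^g$ onto that space, so $\Pi^g\in\mathcal H^{g,g}$. A contraction and its adjoint have the same fixed vectors. Hence $\Pi^gX=X\Pi^g=\Pi^g$ for $X\in\mathcal H^{g,g}$.

Take paths $p,p':g\to h$ and $r:h\to g$. Multiplying $\Pi^g=\Pi^gT_p\Pi^hT_r$ on the right by $T_{p'}$ gives $\Pi^gT_{p'}=\Pi^gT_p\Pi^h$. Symmetrically, $T_{p'}\Pi^h=\Pi^gT_p\Pi^h$. So
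$$\Pi_C^{g,h}:=\Pi^gT_{p'}=T_{p'}\Pi^h$$
does not depend on $p'$. The identities follow for path operators, and then for their closed convex hulls. ∎

By compactness, $\Pi_C^{g,g}$ is the $H$-component of some map $\widehat\Pi_C^g$ in the closed convex hull of the $\widehat T_p$ for loops $p$ at $g$. We fix one such map. A finitely generated submonoid of $A^*$ corresponds to the case of a one-vertex graph.

## 3. From threshold combinations to automata

We show that $(*)$ implies conditions 1 and 3, and hence also 2 and 4. The *$k$-profile* of a word is the set of its subwords of length at most $k$.

**Lemma 2.** Let $C$ be a prefix code in which membership depends only on the end vertex and the $k$-profile of the path. If $ze$ is the path of a word of $C$, with last edge $e$, then $z$ and $ze$ have different $(k+1)$-profiles.

*Proof.* Suppose not. Then $e$ occurs in $z$, so $z=z_0ey$ with no $e$ in $y$. Let $s$ be a subword of $ze$ of length at most $k$. It is a subword of $z$. So $se$ is a subword of $ze$, hence of $z$, and therefore $s$ is a subword of $z_0$. Thus $z_0e$ and $z_0eye$ have the same $k$-profile. Appending the loop $ye$ shows that $ze$ and $zeye$ have the same $k$-profile and end vertex. This is impossible in a prefix code. ∎

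So $CA^*$ is a finite disjoint union of *step events* of the following form: some prefix of the path has $(k+1)$-profile $m$ and is followed by the edge $e$. Here there is a word $s\in m$ with $|s|\le k$ and $se\notin m$.

**Lemma 3.** Let $X$ be a block-group language or a step event, and let $\epsilon>0$. There is a DH-PRA that accepts each word outside $X$ with probability at most $\epsilon$, and accepts each word of $X$ with probability at least $1-\epsilon$ *at a single step*.

*Proof.* We use levels of rapidly growing size, as in [2, 10, 11]. For an edge word $s=e_1\cdots e_l$, take levels $0,\dots,l$, with $R^i$ states in level $i$, and start in level $0$. On reading $e$, go through $i=l,\dots,1$ in this order. Whenever $e_i=e$, average uniformly over the union of levels $i-1$ and $i$. This transition is doubly stochastic.

The distribution is always uniform within each level, and the mass per state is nonincreasing in the level. Let $j$ be the length of the longest prefix of $s$ that is a subword of the input so far. There is no mass above level $j$. When $j$ increases, a fraction $R/(R+1)$ of the mass of level $j$ advances. Otherwise the mass of level $j$ does not decrease. So level $j$ has mass at least $(R/(R+1))^j$.

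Run these chains independently for all $s$ of length at most $k+1$, together with the permutation automaton. The product is doubly stochastic. Its *report* is the set of $s$ whose chains are in their top level. For large $R$, the report equals the true profile with probability at least $1-\epsilon$ at each fixed time.

For a block-group language, decide at $\$$ from the report and the vertex. For a step event, halt when the next edge is $e$ and the report contains $s$, and accept exactly if the report is $m$. Reject at $\$$. No halting occurs on an input letter before the step at which $se$ first becomes a subword. The event can occur only at that step, and there the automaton halts with the correct answer with probability at least $1-\epsilon$.

We have described doubly substochastic matrices $M_a$ on $n$ non-halting states, with $M_\$=0$, whose row deficits are split between acceptance and rejection. Give each state its own accepting and rejecting state to receive these deficits. Fill the $2n$ new rows with equal shares of the column deficits. The resulting matrices are doubly stochastic. ∎

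Now use the same matrices as amplitudes. Let $b_i\le 1-\sum_j(M_a)_{ij}$ be the probability of accepting on $a$ from state $i$. By Cauchy–Schwarz,
$$\|xM_a\|^2\le\sum_i|x_i|^2\sum_j(M_a)_{ij},\qquad \frac1n\Big|\sum_ix_ib_i\Big|^2\le\sum_i|x_i|^2b_i .$$
So $x\mapsto(xM_a,\ n^{-1/2}\sum_ix_ib_i)$ is a contraction. Declare its last coordinate accepting, add rejecting coordinates to make it an isometry, and extend it to a unitary. If the DH-PRA accepts at successive steps with probabilities $p_1,p_2,\dots$, this KWQFA accepts with probability $\frac1n\sum p_i^2$. By Lemma 3, $\sum p_i^2$ is within $2\epsilon$ of $[w\in X]$.

Thus, in each of the two models, every $f\in\mathcal F$ is a uniform limit of linear combinations $g=\sum_j\gamma_jg_j$ of acceptance functions. Under $(*)$ we can make $g\ge1$ on $L$ and $g\le-1$ outside $L$.

Put $Z=2\sum|\gamma_j|$ and $b=\sum_{\gamma_j<0}|\gamma_j|/Z$. On $\#$, branch into automaton $j$ with probability $|\gamma_j|/Z$, exchanging its answers if $\gamma_j<0$. Accept outright with probability $\frac12-b$, and reject with the remaining probability $b$. In the quantum case use a direct sum and square-root amplitudes. The acceptance probability is $\frac12+g/Z$, as required.

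## 4. A parsing lemma

This section is purely combinatorial. The patterns used are the standard normal forms for the subword order; compare [1, 17].

Let $E$ be a finite nonempty alphabet. An *atom* is a letter $e$, with content $\{e\}$, or a *block* $\langle B\rangle$, with content $B$, where $\emptyset\ne B\subseteq E$. A *pattern* is a finite sequence of atoms, and its content is the union of their contents. The block $\langle B\rangle$ *absorbs* every atom whose content lies in $B$. A pattern is *reduced* if no block absorbs a neighbour. A *$B$-round* of a word or pattern is a contiguous factor with content exactly $B$. To *have $m$ $B$-rounds* means to have $m$ disjoint ones.

### The parser

Fix thresholds $N(y,B)\ge3$ for all patterns $y$ and nonempty $B\subseteq E$. A factorization $y\tau$, where $\tau$ has content $B\neq\emptyset$, is *ripe* if $\tau$ has $N(y,B)$ $B$-rounds and $\langle B\rangle$ does not absorb the last atom of $y$ (if there is one). A *stack* is a reduced pattern none of whose prefixes, itself included, has a ripe factorization.

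There are finitely many stacks. Otherwise König's lemma gives an infinite sequence of atoms all of whose prefixes are stacks. Let $B$ be the set of letters lying in the contents of infinitely many of its atoms. Let $y$ be the shortest prefix after which all contents lie in $B$. Then some prefix $y\tau$ is ripe, a contradiction.

The parser starts with the empty stack. On reading $e$ with stack $x$, it acts as follows.

- If the last atom of $x$ is a block absorbing $e$, nothing changes. The step is *idle*.
- Otherwise, if $xe$ has no ripe factorization, the new stack is $xe$.
- Otherwise, take the ripe factorization $xe=y\tau$ with shortest $y$. The new stack is $y\langle B\rangle$, where $B$ is the content of $\tau$. The step is a *collapse*.

In the last case $y\langle B\rangle$ is reduced, by ripeness and because $xe$ is reduced. A ripe factorization of it would give one of $xe$ with shorter $y$, so it is a stack.

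Give letters rank $0$ and $\langle B\rangle$ rank $|B|$. In a collapse the first atom of $\tau$ has rank less than $|B|$, since $\tau$ is reduced and has several atoms. So every non-idle step increases the sequence of ranks lexicographically, and the parser never returns to a stack it has left.

By induction on its length, a word with stack $x_1\cdots x_r$ has a *parse* $z_1\cdots z_r$ with these properties.

- If $x_i$ is a letter, then $z_i=x_i$.
- If $x_i=\langle B\rangle$, then $z_i$ has content $B$ and has $N(x_1\cdots x_{i-1},B)$ $B$-rounds.
- For $0\le i<r$, the word $z_1\cdots z_i$ has stack $x_1\cdots x_i$, and the next step is not idle.

The stack need not be a piecewise testable function of the input. The next lemma says that, for suitable thresholds, it nearly is.

**Lemma 4.** Let $\lambda$ be a finitely additive probability on all subsets of $E^*$, let $\epsilon>0$, and let $N_0\ge3$. There are thresholds $N\ge N_0$ and piecewise testable languages $U_x$, one for each stack $x$, such that:

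1. every word of $U_x$ has stack $x$;
2. if $e$ is not idle at $x$, then $U_xe$ is a piecewise testable prefix code;
3. for all $z$ outside a set of measure at most $\epsilon$, the following holds: if $z'$ is $z$ itself or a prefix of $z$ followed by a non-idle step, and $x$ is the stack of $z'$, then $z'\in U_x$.

*Proof.* **Thresholds.** For a pattern $y$, let ${\downarrow}y$ be the product obtained by replacing each letter $e$ by $\{\varepsilon,e\}$ and each $\langle B\rangle$ by $B^*$. It is subword-closed. Given $z$, remove its longest prefix in ${\downarrow}y$, and take the longest prefix of the rest that lies in $B^*$. Let $r_{y,B}(z)$ be the maximal number of disjoint $B$-rounds in this word. This number does not depend on the thresholds.

Choose $\epsilon_{y,B}>0$ with total sum $\epsilon$. Since $\sum_m\lambda(r_{y,B}=m)\le1$, we can choose $N(y,B)\ge N_0$ with
$$\sum_{m\ge N(y,B)-1}\lambda(r_{y,B}=m)\le\epsilon_{y,B}.$$
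Let $n\ge2$ be the resulting number of stacks. Each stack has fewer than $n$ atoms, and each run has fewer than $n$ non-idle steps. Put $K=n(n+1)$. Call $z$ *good* if, for every stack $y$ and every $B$,
$$r_{y,B}(z)<N(y,B)-1\quad\text{or}\quad r_{y,B}(z)\ge K|E|.$$
The other words form a finite union of level sets of the $r_{y,B}$, of measure at most $\epsilon$.

**The test languages.** For a stack $x=x_1\cdots x_r$, let $s_x$ be obtained by replacing each $\langle B\rangle$ by $K$ copies of a word listing $B$. Let $V_x$ consist of the words in ${\downarrow}x$ that contain $s_x$ as a subword. It is piecewise testable. We claim:

(a) If $z_1\cdots z_r\in V_x$ with $z_i\in{\downarrow}x_i$, then $z_i=x_i$ when $x_i$ is a letter, and $z_i$ has $n$ $B$-rounds when $x_i=\langle B\rangle$.

(b) If $e$ is not idle at $x$, then $s_xe\notin{\downarrow}x$.

For (a), fix an embedding of $s_x$. For a letter $x_i$, let $\sigma(i)$ be the index of the factor receiving it. For a block $x_i$, fewer than $r$ of its $K$ listings cross a boundary between factors, so some factor $z_{\sigma(i)}$ receives $n$ whole listings. The map $\sigma$ is nondecreasing. If two indices have the same image $j$, then $x_j$ is a block absorbing both atoms.

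The largest $i$ with $\sigma(i)>i$ would satisfy $\sigma(i)=\sigma(i+1)=i+1$. The least $i$ with $\sigma(i)<i$ would satisfy $\sigma(i-1)=\sigma(i)=i-1$. Both contradict reducedness, so $\sigma$ is the identity. This proves (a). Claim (b) is trivial for $r=0$. Otherwise apply the second argument to the reduced pattern $xe$, for which an embedding would give $\sigma(r+1)\le r$.

Call $x$ *unsafe* if $x=y\tau ty'$, where $\tau$ has content $B$ and has $N(y,B)-1$ $B$-rounds, $t$ is an atom, and $\langle B\rangle$ absorbs neither $t$ nor the last atom of $y$. Put $U_x=\emptyset$ if $x$ is unsafe, and $U_x=V_x$ otherwise.

**Proof of 1.** Factor a word of $U_x$ as in (a). We show by induction that $z_1\cdots z_i$ has stack $x_1\cdots x_i$. The step is immediate if $x_i$ is a letter. So let $x_i=\langle B\rangle$ and $x'=x_1\cdots x_{i-1}$.

No collapse reaches into $x'$ while $z_i$ is read. Otherwise the first such collapse uses a ripe factorization $y(\tau\tau')$, where $x'=y\tau$, the pattern $\tau$ is nonempty, and $\tau'$ has content inside $B$. Let $C$ be the content of $\tau\tau'$. Since $x$ is reduced, $C\not\subseteq B$. So no $C$-round lies inside $\tau'$. Hence $\tau$ has $N(y,C)-1$ $C$-rounds, and in particular it has content $C$. If $B\not\subseteq C$, then $x$ is unsafe. If $B\subseteq C$, then $y(\tau\langle B\rangle)$ is ripe. Both are impossible.

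So during $z_i$ the stack has the form $x'\tau'$, with the content of $\tau'$ inside $B$. One of the $n$ rounds of $z_i$ consists entirely of idle steps. At that time the last atom is a block containing $B$. By reducedness it is not $x_{i-1}$, and $\tau'=\langle B\rangle$. The rest of $z_i$ is idle.

**Proof of 2.** By (b), $V_xe$ is the set of words in ${\downarrow}(xe)$ that contain $s_xe$ as a subword. So $U_xe$ is piecewise testable. It is a prefix code by part 1, because the parser never returns to $x$.

**Proof of 3.** Let $z$ be good, and use induction on $|z'|$. Let $z_1\cdots z_r$ be the parse of $z'$. Consider $y=x_1\cdots x_i$ with $i<r$. By induction $z_1\cdots z_i\in U_y$, and by (b) this is the longest prefix of $z$ in ${\downarrow}y$.

If $x_{i+1}=\langle B\rangle$, then $z_{i+1}$ is followed by the end of $z$ or by a letter outside $B$. So $z_{i+1}$ is the word defining $r_{y,B}(z)$. It has $N(y,B)$ rounds, hence $K|E|$ rounds by goodness. It therefore contains $K$ listings of $B$ as a subword. Thus $z'\in V_x$.

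Suppose $x=y\tau ty'$ is unsafe, with $\tau$ of content $B$. As $\tau$ has at least two atoms, reducedness shows that no atom of $\tau t$ is a block containing $B$. The word defining $r_{y,B}(z)$ includes the factors belonging to $\tau$, and it stops before the end of the factor belonging to $t$. None of its $B$-rounds lies inside the factor of a block, so each contains the last letter of a factor belonging to $\tau$. Hence $N(y,B)-1\le r_{y,B}(z)<n$, contradicting goodness. So $z'\in U_x$. ∎

## 5. From automata to threshold combinations

Let a machine recognize $L$ with margin $\delta$. We prove $(*)$. The plan is to insert averages over loops that do not affect membership in $L$. This leaves only finitely many reachable quantum states.

### Harmless loops

Let $Q$ be the state set of the minimal deterministic automaton of $L$. For $q\in Q$, let $\mathcal K_q$ be the set of configurations from which the machine recognizes the language of $q$ with margin $\delta$. These sets are nonempty, closed and convex, and $\mathcal K_q\widehat T_w\subseteq\mathcal K_{qw}$. The $\widehat T_w$ are uniformly bounded, so the distances between distinct $\mathcal K_q$ have a positive lower bound. Hence $Q$ is finite.

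We also need a known fact [9, 11]: *if $pa=qa$ and $p,q,pa$ lie in one strongly connected component, then $p=q$.* To see it, choose words $v,w$ beginning with $a$ such that $pv=qv=p$ and $pw=qw=q$. Let $\widehat\Pi$ be the average for the monoid $\{v,w\}^*$, and let $\kappa\in\mathcal K_p$. Then $\kappa\widehat\Pi\widehat T_v\in\mathcal K_p$ and $\kappa\widehat\Pi\widehat T_w\in\mathcal K_q$. By Lemma 1 and (2), both equal $\kappa\widehat\Pi$. So $p=q$.

We can therefore choose, for each letter $a$, a permutation $\pi_a$ of $Q$ agreeing with every $a$-transition that stays in its component. Let $G$ be the group they generate. Let $\Gamma$ be its Cayley graph, with edges $(g,a):g\to g\pi_a$ and initial vertex $1$.

**Lemma 5.** Suppose the $\Gamma$-path of $w$ has a suffix with content $C$ and $|Q|$ $C$-rounds. Then every loop in $C$ at the end vertex fixes the DFA state reached by $w$.

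*Proof.* During one of the rounds the DFA stays in one component. Throughout that round its state at vertex $g$ is $\bar qg$, for a fixed $\bar q\in Q$. So $(\bar qg)a=\bar q(g\pi_a)$ for every edge $(g,a)\in C$. The formula $\bar qg$ therefore persists along every continuation inside $C$. ∎

Next we pass to a cover that counts edges modulo 2, a standard device in the study of $\mathbf J*\mathbf G$ (see [6]). Let $\widetilde\Gamma$ be the permutation automaton on $G\times\mathbb F_2^{G\times A}$, with initial vertex $(1,0)$, in which $a$ sends $(g,\chi)$ to $(g\pi_a,\chi+1_{(g,a)})$. Let $E$ be its edge set. A bar denotes projection to $\Gamma$.

**Lemma 6.** If strongly connected subgraphs $B,B'$ of $\widetilde\Gamma$ both contain vertices $v,v'$, then an undirected path in $\bar B\cap\bar B'$ joins $\bar v$ to $\bar v'$.

*Proof.* Take paths from $v$ to $v'$ in $B$ and in $B'$. Their projections traverse the same set of edges an odd number of times, and this set lies in $\bar B\cap\bar B'$. If $\bar v\ne\bar v'$, these are its only two vertices of odd degree, so they lie in the same component. ∎

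### The averaged run

Run the parser on the $\widetilde\Gamma$-path of the input, with thresholds at least $N_0=\max(3,|Q|)$. Each block $\langle B\rangle$ that arises is strongly connected, because a path with content $B$ has two $B$-rounds.

The *averaged run* applies $\widehat T_a$ on each letter $a$. If the step is a collapse to $\langle B\rangle$, it then also applies $\widehat\Pi^g_{\bar B}$, where $g$ is the current vertex of $\Gamma$. By Lemma 5 and convexity, the configuration always lies in $\mathcal K_q$ for the current DFA state $q$. So its final value $h(w)\in[0,1]$ satisfies

$$h\ge\tfrac12+\delta\ \text{ on }L,\qquad h\le\tfrac12-\delta\ \text{ outside }L.\tag{3}$$

**Lemma 7.** In the averaged run, $\rho$ depends only on the stack and the current vertex of $\widetilde\Gamma$. Idle steps add no acceptance probability.

*Proof.* Let the stack be $x_1\cdots x_r$. Let $v_0,\dots,v_r$ be the vertices at the boundaries of the parse, and put $g_i=\bar v_i$. Then
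$$\rho=\rho_0F_1\cdots F_r,$$
where $F_i=T_a$ if $x_i$ is an edge labelled $a$, and $F_i=\Pi_{\bar B}^{g_{i-1},g_i}$ if $x_i=\langle B\rangle$. This follows by induction from the absorption identities of Lemma 1. An idle edge begins a loop in the last block. That loop fixes $\rho$, so (2) proves the second assertion.

Compare two inputs with the same stack and the same $v_r$. They can have different $v_i$ only if $x_i=\langle B\rangle$ and $x_{i+1}=\langle B'\rangle$ are both blocks. For an edge $g\to g'$ of $\bar B\cap\bar B'$ labelled $a$,
$$\Pi_{\bar B}^{f,g}\,\Pi_{\bar B'}^{g,k}=\Pi_{\bar B}^{f,g}\,T_a\,\Pi_{\bar B'}^{g',k}=\Pi_{\bar B}^{f,g'}\,\Pi_{\bar B'}^{g',k}.$$
By Lemma 6 we can thus move each $g_i$, in turn, to its position for the other input without changing the product. ∎

So a non-idle step on edge $e$ from stack $x$ adds a well-defined acceptance probability $b(x,e)\ge0$. The end-marker, read with stack $x$ at vertex $v$, adds a well-defined $b'(x,v)\ge0$. Set these numbers to $0$ for pairs that never occur.

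### End of the proof of Theorem A

Suppose $(*)$ fails. Let $\sigma=1$ on $L$ and $\sigma=-1$ elsewhere. The subspace $\sigma\mathcal F$ of $\ell^\infty(A^*)$ misses the open convex cone of functions with positive infimum. By Hahn–Banach there is a positive linear functional $\lambda$ with $\lambda(1)=1$ that vanishes on $\sigma\mathcal F$.

Regard $\lambda$ as a finitely additive probability, and push it forward to $E^*$ by the path map. Apply Lemma 4 with $\epsilon=\delta/2$, and let $h$ come from the resulting thresholds. Define
$$f(w)=t_0+\sum_{(x,e)\text{ non-idle}}b(x,e)\,[\operatorname{path}(w)\in U_xeE^*]+\sum_{x,v}b'(x,v)\,[\operatorname{path}(w)\in U_x\text{ and ends at }v].$$

By Lemma 4(2), $f\in\mathcal F$. By Lemma 4(1), the nonzero terms are distinct contributions to $h(w)$, so $0\le f\le h\le1$. By Lemmas 4(3) and 7, $f=h$ outside a set of measure at most $\delta/2$. With (3) this gives
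$$\delta\le\lambda\big(\sigma(h-\tfrac12)\big)\le\lambda\big(\sigma(f-\tfrac12)\big)+\delta/2=\delta/2,$$
a contradiction. Theorem A is proved. ∎

## 6. Encoding infinite linear programs in regular languages

A *tree system* over a finite alphabet $\Sigma$ has finitely many unknown functions $x:\Sigma^*\to\mathbb R$ and finitely many constraints. Each constraint says that a nonzero integer linear form in the terms $x(ud)$, with $d\in\Sigma\cup\{\varepsilon\}$, is strictly positive. An ordinary constraint is imposed for every $u\in\Sigma^*$, and a *root constraint* only for $u=\varepsilon$.

A solution has *slack* $\delta$ if every required inequality holds by at least $\delta$. It is *eventually constant* if each unknown is constant outside a finite set.

**Proposition 8.** From a tree system one can compute a DFA for a star-free language $L$, over an alphabet containing $\Sigma$, with the following properties.

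(a) If a machine recognizes $L$ with margin $\delta$, then the system has a solution with slack $\delta$. Each unknown in this solution satisfies $|x(u)|\le2$ and $x(u)=\Lambda_x(\rho_0T_u)$ for a linear functional $\Lambda_x$.

(b) If the system has an eventually constant solution, then $L\in\mathsf{RMM}$.

The rest of this section proves the proposition.

### Three-term constraints

Replace each unknown $x$ by $x^+-x^-$, and multiply each constraint by $2$. It then reads
$$\xi_1+\dots+\xi_m>\xi'_1+\dots+\xi'_m,$$
where $m\ge2$ and the $\xi_k,\xi'_k$ are terms, possibly repeated. Replace it by the constraints
$$y_{k-1}+\xi_k>y_k,\qquad y'_{k-1}+\xi'_k<y'_k\qquad(2\le k\le m).$$
Here $y_1=\xi_1$ and $y_1'=\xi_1'$. The other $y_k,y'_k$ are new unknowns evaluated at $u$, with $y_m=y_m'$. Root constraints are replaced by root constraints.

Summing shows that a solution of the new system with slack $\delta$ gives one of the old system with slack $\delta$. Conversely, an eventually constant solution of the old system gives a *positive* eventually constant solution of the new one. Take $x^-$ to be a large constant, take the $y_k$ slightly below the partial sums on the left, and for $k<m$ take the $y'_k$ slightly above those on the right. Unconstrained values are set to $1$.

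So we may assume that the unknowns are $x_1,\dots,x_N$ and that each constraint $c$ reads
$$\xi_1+\xi_2<\xi_3\quad\text{or}\quad\xi_1+\xi_2>\xi_3,\qquad \xi_k=x_{n(c,k)}\big(u\,d(c,k)\big).$$
For such a system we prove (a) with the bound $1$, and (b) for positive solutions. Number the constraints by positive integers.

We express each constraint through the relative order of three points and three intervals. Assign to it the following pairs $(m_{k,0},m_{k,1})$.

| Type | $k=1$ | $k=2$ | $k=3$ |
|---|---|---|---|
| $\xi_1+\xi_2<\xi_3$ | $(1,1)$ | $(2,2)$ | $(0,3)$ |
| $\xi_1+\xi_2>\xi_3$ | $(0,2)$ | $(1,3)$ | $(1,2)$ |

A *layout* consists of reals $a_0,a_1,a_2$ and $e_{k,b}$, for $k\in\{1,2,3\}$ and $b\in\{0,1\}$, such that $a_s>e_{k,b}$ if $s\ge m_{k,b}$ and $a_s<e_{k,b}$ otherwise. Its *lengths* are $\xi_k=e_{k,1}-e_{k,0}$.

**Lemma 9.** The lengths of a layout satisfy the constraint, with slack at least $\min|a_s-e_{k,b}|$. Any positive numbers satisfying the constraint are the lengths of a layout.

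*Proof.* For the first type, a layout has $\xi_1<a_1-a_0$, $\xi_2<a_2-a_1$ and $\xi_3>a_2-a_0$. For the second type all three inequalities are reversed. Each holds by at least the stated amount.

Conversely, choose $\mu$ strictly between $1$ and $\xi_3/(\xi_1+\xi_2)$. Put $a_0=0$, $a_1=\mu\xi_1$ and $a_2=\mu(\xi_1+\xi_2)$. For the first type, centre the three intervals at the midpoints of $[a_0,a_1]$, $[a_1,a_2]$ and $[a_0,a_2]$. For the second type, end the first interval just after $a_1$, start the second just before $a_1$, and obtain the third by shrinking $[a_0,a_2]$ about $a_1$. ∎

### The language

The alphabet $A$ is the disjoint union of $\Sigma$, a copy $\bar\Sigma$, and
$$I=\{i_{c,s}:0\le s\le2\},\qquad P=\{p_{c,k}:1\le k\le3\},\qquad J=\{j_{n,b}:1\le n\le N,\ b\in\{0,1\}\},$$
where $c$ ranges over the constraints. For $p=p_{c,k}$ write $d(p)=d(c,k)$.

Let $S$ be the star-shaped graph with vertices $o_d$ for $d\in\Sigma\cup\{\varepsilon\}$, centre $o=o_\varepsilon$, and edges
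$$o_d\xrightarrow{\,i\,}o_d\ \ (i\in I),\qquad o\xrightarrow{\,\bar a\,}o_a\xrightarrow{\,a\,}o\ \ (a\in\Sigma),\qquad o_{d(p)}\xrightarrow{\,p\,}o\ \ (p\in P).$$
Let $D_d$ be the set of labels of paths from $o_d$ to $o$, and let $D=D_\varepsilon$. Put
$$W=\Sigma^*I^+PDJ.$$
Each $w\in W$ factors uniquely as
$$w=u\,i\,y\,p\,z\,j,\qquad u\in\Sigma^*,\ \ i=i_{c,s},\ \ y\in I^*,\ \ p=p_{c',k},\ \ z\in D,\ \ j=j_{n,b}.$$
The language $L\subseteq W$ is defined by the first applicable rule:

1. If $c$ is a root constraint and $u\ne\varepsilon$, then $w\notin L$.
2. If $n\ne n(c',k)$, then $w\in L$ exactly when $n>n(c',k)$.
3. If $c\ne c'$, then $w\in L$ exactly when $c>c'$.
4. Otherwise $w\in L$ exactly when $s\ge m_{k,b}$, using the table row of $c$.

Thus $L$ is a finite union of languages $UiI^*pDj$ with $U=\{\varepsilon\}$ or $U=\Sigma^+$. In $S$, words over $I$ act as the identity, and every other word can be read from at most one vertex. So $S$ is counter-free, and $D$ and $L$ are star-free.

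### Proof of (a)

Let $\Pi_I,\widehat\Pi_I$ be the averages for the monoid $I^*$. Let $\Pi_D,\widehat\Pi_D$ be the averages for the loops of $S$ at $o$. Consider
$$V(u,i,p,j)=\operatorname{val}\big(\kappa_0\widehat T_{ui}\,\widehat\Pi_I\,\widehat T_p\,\widehat\Pi_D\,\widehat T_j\big)-\tfrac12 .$$
Membership of $uiypzj$ in $L$ does not depend on $y$ or $z$. So $V\ge\delta$ when these words lie in $L$, and $V\le-\delta$ otherwise.

After $\widehat\Pi_I$ the non-halting state is $\rho_0T_u\Pi_I$, which does not depend on $i$. By Lemma 1, $T_v\Pi_D$ is the same for all $v\in D_{d(p)}$. This set contains $I^*p$ and the word $d(p)$. So after $\widehat\Pi_D$ the non-halting state is $\rho_0T_{ud(p)}\Pi_D$. Splitting the acceptance probability at these two moments gives

$$V(u,i,p,j)=\alpha_u(i)+\gamma_u(p)+\beta_{ud(p)}(j).\tag{4}$$

Here $\beta_v(j)\in[0,1]$ is the probability of accepting while reading $j\$$ from $\rho_0T_v\Pi_D$. It is linear in $\rho_0T_v$.

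Define $x_n(v)=\beta_v(j_{n,0})-\beta_v(j_{n,1})$. For a constraint $c$ imposed at $u$, put
$$a_s=\alpha_u(i_{c,s}),\qquad e_{k,b}=-\gamma_u(p_{c,k})-\beta_{ud(c,k)}(j_{n(c,k),b}).$$
By rule 4 and (4), this is a layout with all $|a_s-e_{k,b}|\ge\delta$. Its lengths are the three terms of the constraint. Lemma 9 proves (a).

### Proof of (b)

Take a positive eventually constant solution. We construct a function satisfying $(*)$ in three steps.

**Weights.** For each constraint $c$ imposed at $u$, choose a layout $a_s(u,c)$, $e_{k,b}(u,c)$ whose lengths are its three terms. Let the choice depend only on $c$ and those three values. For a large number $\Omega$, put
$$\begin{aligned}
\alpha_u(i_{c,s})&=a_s(u,c)+\Omega c,\\
\gamma_u(p_{c,k})&=-e_{k,0}(u,c)-\Omega c-\Omega^2n(c,k),\\
\beta_v(j_{n,b})&=-b\,x_n(v)+\Omega^2n .
\end{aligned}$$
If $c$ is a root constraint and $u\ne\varepsilon$, use instead $\alpha_u(i_{c,s})=-\Omega^3$ and $e_{k,0}(u,c)=0$.

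These weights are eventually constant in $u$ and $v$. For large $\Omega$, the sum $\alpha_u(i)+\gamma_u(p)+\beta_{ud(p)}(j)$ is positive on $L$ and negative on $W\setminus L$. Indeed, the terms of order $\Omega^3$, $\Omega^2$ and $\Omega$ enforce rules 1, 2 and 3. Under rule 4 the sum equals $a_s(u,c)-e_{k,b}(u,c)$.

**The sum agrees on $W$ with some $f_0\in\mathcal F$.** A partial DFA in which every letter acts injectively accepts a block-group language: complete it to a permutation automaton and forbid the added edges.

The prefix codes
$$\Sigma^*i,\qquad \{ui\},\qquad(\Sigma\cup I)^*p,\qquad uI^*p,\qquad (A\setminus J)^*j$$
are all accepted by such automata. On $W$, having a prefix in them tests the values of $i$, $(u,i)$, $p$, $(u,p)$ and $j$, respectively.

We also need to test whether $(ud(p),j)$ equals a given pair $(v,j)$. Let $K_{v,j}=Dj$ if $v=\varepsilon$, and $K_{v,j}=v'D_aj$ if $v=v'a$. An automaton for it is obtained from $S$ by adding a $j$-edge from $o$ to a new final vertex and, in the second case, a new path labelled $v'$ that ends at $o_a$. It is injective, because $S$ is injective and no $\Sigma$-edge of $S$ enters $o_a$.

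If $w\in W$ ends in $j$ and $ud(p)=v$, then $w\in K_{v,j}$. This follows from $iypz\in D_{d(p)}$ and $aD\subseteq D_a$. For the converse, let $\theta$ be the morphism to the free group on $\Sigma$ given by
$$a\mapsto a,\qquad \bar a\mapsto a^{-1},\qquad p\mapsto d(p),\qquad I\cup J\mapsto1.$$
It maps $D_d$ to $d$. So it maps $w$ to $ud(p)$ and all of $K_{v,j}$ to $v$.

Since the weights are eventually constant, a finite linear combination of these tests gives $f_0$.

**Words outside $W$.** Let $\bar\theta$ be $\theta$ followed by the quotient map onto $(\mathbb Z/3)^\Sigma$, whose basis vectors we call $\mathbf e_a$. Put $\mathbf e_\varepsilon=0$. Let $W_1=(\Sigma^*I^+P)A^*$. Let $W_2$ be the set of $w\in(A\setminus J)^*J$ such that, for every prefix $w'$:

- if $w'$ ends in a letter of $P$, then $\bar\theta(w)-\bar\theta(w')=0$;
- if $w'$ contains a letter of $P$, then $\bar\theta(w)-\bar\theta(w')\in\{\mathbf e_d:d\in\Sigma\cup\{\varepsilon\}\}$.

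The prefix code $\Sigma^*I^+P$ is piecewise testable, so $[w\in W_1]$ belongs to $\mathcal F$. The language $(A\setminus J)^*J$ is piecewise testable too. Once the end vertex in the Cayley graph of $(\mathbb Z/3)^\Sigma$ is fixed, the two listed conditions forbid edge subwords of length at most two. So $W_2$ is a block-group language.

We claim that $W=W_1\cap W_2$. The inclusion $\subseteq$ follows from $\theta(D_d)=d$. For the converse, follow the difference $\bar\theta(w)-\bar\theta(w')$ from just after the first letter of $P$ until just before the last letter of $w$, identifying $\mathbf e_d$ with $o_d$. It starts and ends at $o$. The conditions allow $a$ only from $o_a$ to $o$, allow $\bar a$ only from $o$ to $o_a$, and allow $p$ only from $o_{d(p)}$ to $o$. So this part of $w$ lies in $D$.

For large $\Omega'$, the function
$$f_0(w)-\Omega'\big(2-[w\in W_1]-[w\in W_2]\big)$$
therefore satisfies $(*)$. By Section 3, $L\in\mathsf{RMM}$. Proposition 8 is proved. ∎

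## 7. Undecidability and non-computable bounds

An instance of Post's correspondence problem consists of morphisms $g_1,g_2:\Sigma^*\to\{1,2\}^*$. A *match* is a nonempty word $u$ with $g_1(u)=g_2(u)$. The existence of a match is $\Sigma_1^0$-complete. We use the classical matrix encoding from the theory of probabilistic automata (compare [15]).

Let $X(u)$ and $Y(u)$ be the values of $g_1(u)$ and $g_2(u)$ as ternary numerals, and put
$$\nu(u)=\big(1,\ X,\ Y,\ X^2,\ XY,\ Y^2,\ [u=\varepsilon]\big).$$
Appending a letter changes $X$ and $Y$ by affine maps with nonnegative integer coefficients. So $\nu(ua)=\nu(u)M_a$ for computable nonnegative integer matrices $M_a$. With $\eta=(1,0,0,-2,4,-2,-2)^{\mathsf T}$,
$$r(u):=\nu(u)\eta=1-2(X-Y)^2-2[u=\varepsilon].$$
Thus $r(u)=1$ for matches, and $r(u)\le-1$ for all other words.

Choose an integer $R\ge6$ that is at least $2|\Sigma|$ times every row sum of every $M_a$. Then $\vartheta:=|\Sigma|/R\le\frac12$. Consider the tree system with unknowns $\tau(u)\in\mathbb R$ and column vectors $\phi(u)\in\mathbb R^7$:

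$$\tau(u)>0,\qquad R\,\phi(u)<\tau(u)\eta+\sum_{a\in\Sigma}M_a\phi(ua),\qquad \nu(\varepsilon)\phi(\varepsilon)>0.\tag{5}$$

The middle inequality is componentwise, and the last is a root constraint. Let $L$ be the language given by Proposition 8.

**If there is a match $u_0$, then $L\in\mathsf{RMM}$.** Put $\tau_0(u)=[u=u_0]$. Put $\phi_0(u)=R^{-|v|-1}M_v\eta$ if $u_0=uv$, and $\phi_0(u)=0$ if $u$ is not a prefix of $u_0$. These functions satisfy the middle constraint with equality, and $\nu(\varepsilon)\phi_0(\varepsilon)=R^{-|u_0|-1}>0$.

Now take $\tau=\tau_0+\epsilon$ and $\phi=\phi_0-\epsilon\mathbf 1$. The middle constraint holds by at least $\epsilon(R/2-2)>0$. For small $\epsilon>0$ the root constraint still holds. This solution is eventually constant, so Proposition 8(b) applies.

**If a machine recognizes $L$ with margin $\delta$, then there is a match.** Take the solution from Proposition 8(a). Since $\nu(u)\ge0$, iterating the middle constraint gives, for every $k$,
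$$\nu(\varepsilon)\phi(\varepsilon)\le\sum_{|u|<k}R^{-|u|-1}\tau(u)r(u)+R^{-k}\sum_{|u|=k}\nu(u)\phi(u).$$
The last term is $O(2^{-k})$, because $\phi$ is bounded. Therefore

$$\delta\le\sum_{u\in\Sigma^*}R^{-|u|-1}\tau(u)r(u),\tag{6}$$

and the series converges absolutely. As $\tau>0$, some $r(u)$ is positive.

**Two letters.** Write $A=\{a_0,\dots,a_{q-1}\}$. Decode a binary word by replacing each $1$ with $a_i$, where $i$ is the number of preceding zeros modulo $q$, and erasing the zeros. Let $L'$ be the set of binary words that decode into $L$. A DFA for $L'$ is computable.

A KWQFA for $L$ gives one for $L'$: add a counter modulo $q$, let $0$ increment it, and let $1$ apply the unitary selected by the counter. Conversely, the substitution $a_i\mapsto0^i10^{q-i}$ turns a machine for $L'$ into a machine for $L$ with the same space $H$ and the same margin.

**Proof of Theorem B.** Each of $L$ and $L'$ belongs to $\mathsf{RMM}$ exactly when there is a match. This gives hardness in both stated cases. For membership in $\Sigma_1^0$, enumerate the finite descriptions in Theorem A(5). For each one, it is decidable whether the $C_j$ are prefix codes and whether the regular language described equals the given one. ∎

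**Proof of Theorem C.** Let $\ell$ be the length of a shortest match, and let a machine recognize $L$ with margin $\delta$. Since $0<\tau\le2$ and $r\le1$, inequality (6) gives

$$\delta\le\frac2R\sum_{k\ge\ell}\vartheta^k\le2^{-\ell}.\tag{7}$$

Next let $m=\dim H$, which is at most the square of the number of states. Put $\bar T=|\Sigma|^{-1}\sum_{a\in\Sigma}T_a$ and
$$s_k=|\Sigma|^{-k}\sum_{|u|=k}\tau(u)=\Lambda_\tau(\rho_0\bar T^k)>0,\qquad s^*=\max_{k<m}s_k .$$
The eigenvalues $\lambda_1,\dots,\lambda_m$ of the contraction $\bar T$ have modulus at most $1$. Newton interpolation and the Cayley–Hamilton theorem give, for $k\ge m$,
$$\bar T^k=\sum_{j<m}h_{k-j}(\lambda_1,\dots,\lambda_{j+1})\prod_{i\le j}(\bar T-\lambda_i).$$
Here $h_{k-j}$ is the complete homogeneous symmetric polynomial, which has $\binom kj$ monomials. The absolute values of the coefficients of the product sum to at most $2^j$. Hence
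$$s_k\le s^*\sum_{j<m}\binom kj2^j\le s^*(2k+1)^m.$$
Since $r(u)\le-1$ for $|u|<\ell$, inequality (6) implies $\sum_{k<\ell}\vartheta^ks_k<\sum_{k\ge\ell}\vartheta^ks_k$. So

$$\ell<m\qquad\text{or}\qquad\vartheta^m<\sum_{k\ge\ell}\vartheta^k(2k+1)^m.\tag{8}$$

The tail in (8) tends to zero effectively. Thus, given the instance, a positive lower bound on $\delta$ yields a computable upper bound on $\ell$ by (7), and so does an upper bound on $m$ by (8).

Suppose Theorem C failed for some computable $F$. Given an instance, compute a DFA for $L'$, say with $n$ states. If there is a match, then some automaton for $L'$ has at most $F(n)$ states or margin at least $1/F(n)$. The larger of the two resulting bounds on $\ell$ can be computed, and a finite search then decides Post's problem. This is impossible. ∎
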